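\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}[1]
  {\par\smallskip\noindent{\bf Proof of #1.}\ }{\qed\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\dB}{\dot B}
\newcommand{\dF}{\dot F}
\newcommand{\pt}{\partial}
\newcommand{\tp}{{\sf T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Free surface Navier--Stokes flow in critical spaces]
{A short proof of global well-posedness for the free surface
Navier--Stokes equations in critical Besov spaces}
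\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa and Shimizu proved that the free surface problem for the incompressible
Navier--Stokes equations near the half-space is globally well-posed for small
data in $\dB^{-1+n/p}_{p,1}(\R^n_+)$, $n\le p<2n-1$. We give a short proof of
their theorem, including the boundary regularity of the pressure, which assumes
no earlier estimate for the Stokes system. Maximal $L^1$-regularity follows from
Wiener's lemma on one parabolic frequency block and from scaling. The boundary
terms are estimated by the Leibniz rule in time.
\end{abstract}

\maketitle

\section{Introduction and main result}

A viscous incompressible fluid that fills a moving domain $\Omega_t\subset\R^n$,
$n\ge2$, and feels neither gravity nor surface tension obeys
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\pt_t\bar u+(\bar u\cdot\nabla)\bar u-\dv\T(\bar u,\bar P)=0,\quad
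 \dv\bar u=0 &&\text{in }\Omega_t,\\
&\T(\bar u,\bar P)\nu_t=0 &&\text{on }\pt\Omega_t,\\
&\bar u(0)=u_0 &&\text{in }\Omega_0.
\end{aligned}\right.
\end{equation}
Here $\T(u,P)=\nabla u+(\nabla u)^\tp-PI$, the vector $\nu_t$ is the outer
normal, and the boundary moves with the fluid. We take
$\Omega_0=\R^n_+=\{(x',x_n):x_n>0\}$.

The study of \eqref{euler} goes back to Solonnikov \cite{Sol} for bounded domains
and to Beale \cite{Be} for layers. Shibata--Shimizu \cite{SS03}, \cite{SS12}
proved resolvent estimates and maximal $L^p$-$L^q$ regularity for the linearized
problem. Recent global results in such classes are due to
Mucha--Piasecki--Shibata \cite{MPS}.

The equations are preserved by the scaling
$(u,P)\mapsto(\rho u,\rho^2P)(\rho^2t,\rho x)$, for which
$\dB^{-1+n/p}_{p,1}(\R^n_+)$ is a critical space of data. Small data in this
space have been treated by three methods. Danchin--Hieber--Mucha--Tolksdorf
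\cite{DHMT} covered $n\ge3$, $n-1<p<n$, by combining the Stokes resolvent
estimates with a homogeneous Da Prato--Grisvard theory. Ogawa--Shimizu \cite{OS}
covered $n\le p<2n-1$ and also found the regularity of the pressure on the
boundary. They used almost orthogonality estimates for the pressure kernel,
maximal regularity for the heat equation with boundary data, a multiple div-curl
structure and a space-time paraproduct. Shibata--Watanabe \cite{SW} reached
$n-1<p<2n$, without estimating the boundary pressure. They transferred the $L^p$
theory of the generalized resolvent problem to Besov spaces and then inverted the
Laplace transform. Our aim is to prove the full theorem of \cite{OS} without any
of these tools.

Let $(u,P)$ be the velocity and the pressure along the trajectories
$x+\int_0^tu(r,x)\,dr$. Write $(\nabla u)_{ij}=\pt_iu_j$, $Du=(\nabla u)^\tp$,
and $(\dv M)_j=\sum_i\pt_iM_{ij}$ for a matrix $M$. Put
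\[
J=I+\int_0^tDu\,dr,\qquad A=\operatorname{adj}J,\qquad
\text{so that } AJ=JA=(\det J)I.
\]
The Lagrangian form of \eqref{euler} is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pt_tu-\dv(AA^\tp\nabla u)+A^\tp\nabla P=0,\quad \tr(A^\tp\nabla u)=0,
 &&t>0,\ x\in\R^n_+,\\
&\big(A^\tp\nabla u+(\nabla u)^\tp A-PI\big)A^\tp e_n=0, &&t>0,\ x_n=0,\\
&u(0)=u_0, &&x\in\R^n_+.
\end{aligned}\right.
\end{equation}
By Jacobi's formula $\pt_t\det J=\tr(A^\tp\nabla u)$, the second equation says
that $\det J=1$. It therefore makes no difference if $A$ is replaced by $J^{-1}$.
Moving the nonlinear terms to the right then gives exactly the system (1.5) of
\cite{OS}.

\smallskip\noindent
{\it Definition} (Besov spaces).
Fix a smooth radial $\omega$ with $\omega=1$ for $|\xi|\le1$ and $\omega=0$ for
$|\xi|\ge2$. Let $S_j$ be the Fourier multiplier $\omega(2^{-j}\xi)$ and let
$\Delta_j=S_j-S_{j-1}$. For $r\le d/p$, the Banach space $\dB^r_{p,1}(\R^d)$
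consists of the $f$ with $f=\sum_{j\in\mathbb Z}\Delta_jf$ in $\mathcal S'$ and
finite norm $\sum_j2^{jr}\|\Delta_jf\|_p$. The space $\dB^r_{p,1}(\R^n_+)$
consists of the restrictions to $\R^n_+$, with the quotient norm.

\smallskip\noindent
{\it Definition} (Lizorkin--Triebel spaces in time).
Let $S_k^t,\Delta_k^t$ and $S_j',\Delta_j'$ be the same operators in the
variables $t$ and $x'$. For a Banach space $Y$ and $0<\theta<1$, the norm of
$\dF^\theta_{1,1}(\R;Y)$ is
\[
[H]_{\theta,Y}=\sum_{k\in\mathbb Z}2^{k\theta}\|\Delta_k^tH\|_{L^1(\R;Y)}.
\]
The norm of $\dF^\theta_{1,1}(\R_+;Y)$ is the infimum over all extensions to $\R$.

\smallskip
We write $\gamma$ for the trace on $x_n=0$, and set
\[
s=-1+\frac np,\qquad \sigma=\frac{n-1}p,\qquad
X_0=\dB^s_{p,1}(\R^n_+),\qquad X_1=\dB^{s+1}_{p,1}(\R^n_+).
\]

\begin{thm}[Global well-posedness]\label{main}
Let $n\ge2$ and $n-1<p<2n$. There are $\varepsilon_0,C>0$ such that, for every
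$u_0\in X_0$ with $\dv u_0=0$ in $\mathcal D'(\R^n_+)$ and
$\|u_0\|_{X_0}\le\varepsilon_0$, problem \eqref{NS} has exactly one solution with
\begin{equation}\label{class}
u\in C_b([0,\infty);X_0),\qquad \pt_tu,\ D^2u,\ \nabla P\in L^1(\R_+;X_0).
\end{equation}
It satisfies
\begin{equation}\label{est1}
\|(\pt_tu,D^2u,\nabla P)\|_{L^1(\R_+;X_0)}
+\|\gamma P\|_{L^1(\R_+;\dB^{\sigma}_{p,1}(\R^{n-1}))}\le C\|u_0\|_{X_0}.
\end{equation}
If $p<2n-1$, then also
\begin{equation}\label{est2}
\|\gamma P\|_{\dF^{\frac12-\frac1{2p}}_{1,1}(\R_+;\dB^{s}_{p,1}(\R^{n-1}))}
\le C\|u_0\|_{X_0}.
\end{equation}
\end{thm}

For $n\le p<2n-1$ this contains \cite[Theorem 1.1]{OS}, with
$\varepsilon_1=C\varepsilon_0$. Uniqueness holds without any smallness of the
competing solution. The wider range of $p$ is that of \cite{SW} and needs no extra
work. Our contribution is the proof, which rests on three observations.

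First, we measure the time regularity of boundary data with values in
$L^p(\R^{n-1})$. One parabolic dyadic index then suffices, and scaling reduces the
linear estimate to a single block. On that block Wiener's lemma inverts the
boundary symbol. We only have to check that its determinant does not vanish.

Second, the Lagrangian coefficients have an integrable time derivative, and so does
each dyadic piece of $u$. The ordinary Leibniz rule therefore gives the trace
estimate and the boundary product estimate together.

Third, the boundary pressure is a combination of \emph{tangential} derivatives of
$u$. So \eqref{est2} can be read off after the solution has been found.

Several ingredients are borrowed. The solution formula and its determinant are
those of \cite{SS03}, \cite{SS12}, and the reduction to boundary data by
reflection is the usual one, found also in \cite{OS}. The treatment of the
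Lagrangian terms in the interior follows Danchin--Mucha \cite{DM12}. Removing the
pressure from the nonlinearity is taken from \cite{Sh}, \cite{SW}. Boundary spaces
with $L^p$-valued time regularity are standard in the $L^p$-$L^q$ theory
\cite{DHP}. For space-time Besov estimates of boundary potentials see Chang--Jin
\cite{CJ} and, at the $L^1$ endpoint for the heat equation, Chen--Liang--Tsai
\cite{CLT}. The identity in the third observation is the classical relation
between normal stress and surface divergence.

Section 2 states the linear theorem and lists the facts on Besov spaces that we
quote. Section 3 contains the two main estimates, and Section 4 proves the linear
theorem. Sections 5 and 6 treat the nonlinear problem. The Appendix explains the
choice of boundary space and is not needed for the proof.

From now on $n-1<p<2n$, so that
\[
-1+1/p<s<1/p,\qquad 0<\sigma=s+1-1/p<1,\qquad 0<n/p<2.
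\]
We abbreviate $L^1(I;Y)$ to $L^1Y$, where $I$ is $\R_+$ or $\R$. Boundary
functions given for $t>0$ are extended by zero to $t<0$. The spectrum of $f$ is the
support of $\widehat f=\int e^{-ix\cdot\xi}f\,dx$, and $C_0$ denotes the
continuous functions that vanish at infinity. Unless indicated otherwise, constants
depend only on $n$ and $p$.

\section{Maximal $L^1$-regularity for the Stokes system with stress data}

\subsection{The linear theorems}
Consider
\begin{equation}\label{ST}
\left\{\begin{aligned}
&\pt_tu-\Delta u+\nabla P=f,\quad \dv u=\dv R, &&t>0,\ x\in\R^n_+,\\
&\gamma\T(u,P)e_n=h,\qquad u(0)=u_0.
\end{aligned}\right.
\end{equation}
Let $\E$ be the Banach space of the $u\in C_b([0,\infty);X_0)$ with finite norm
\[
\|u\|_\E=\|u(0)\|_{X_0}+\|\pt_tu\|_{L^1X_0}+\|D^2u\|_{L^1X_0}.
\]
Let $Z$ be the space of boundary functions $h$, vanishing for $t<0$, with finite
norm
\[
\|h\|_Z=\|h\|_{L^1\dB^\sigma_{p,1}(\R^{n-1})}+[h]_{\sigma/2,\,L^p(\R^{n-1})}.
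\]
Let $\F$ be the space of triples $(f,R,h)$ with $R\in C([0,\infty);X_0)$,
$R(0)=0$ and finite norm
\[
\|(f,R,h)\|_\F=\|f\|_{L^1X_0}+\|\pt_tR\|_{L^1X_0}+\|\dv R\|_{L^1X_1}+\|h\|_Z.
\]

\begin{thm}[Maximal $L^1$-regularity]\label{MR}
Let $u_0\in X_0$, $\dv u_0=0$ and $(f,R,h)\in\F$. Then \eqref{ST} has a unique
solution $(u,P)\in\E\times L^1X_1$, and
\[
\|u\|_\E+\|P\|_{L^1X_1}\le C\big(\|u_0\|_{X_0}+\|(f,R,h)\|_\F\big).
\]
The solution is causal: if $u_0=0$ and $f,R,h$ vanish for $t<T$, then so does $u$.
\end{thm}

The main case is the following.

\begin{thm}\label{MRb}
If $u_0=f=R=0$ and $h\in Z$, then \eqref{ST} has a solution $(v,q)$ with
$\|v\|_\E+\|q\|_{L^1X_1}\le C\|h\|_Z$. If $h=0$ for $t<T$, then $v=0$ for $t<T$.
\end{thm}

\subsection{The solution formula}
Write $y=x_n$, let $(\tau,\xi')$ be dual to $(t,x')$, and put $\lambda=i\tau$.
More generally, for $\re\lambda\ge0$ and $(\lambda,\xi')\ne0$, set
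\[
a=|\xi'|,\qquad b=\sqrt{\lambda+a^2},\qquad \zeta=(i\xi',-a).
\]
Then $\re b\ge|b|/\sqrt2$ and $|b|^2\ge\max(a^2,|\lambda|)$. For
$\alpha\in\mathbb C^n$ and $\mu\in\mathbb C$ let
\begin{equation}\label{ansatz}
\widehat q=(a+b)e^{-ay}\mu,\qquad
\widehat v=e^{-by}\alpha-M(y)\zeta\mu,\qquad
M(y)=\int_0^ye^{-b(y-z)}e^{-az}\,dz.
\end{equation}
Since $M'+bM=e^{-ay}$ and $M'+aM=e^{-by}$, we have
\[
(b^2-\pt_y^2)\widehat v+\zeta\widehat q=0,\qquad
i\xi'\cdot\widehat v'+\pt_y\widehat v_n
=(i\xi'\cdot\alpha'-b\alpha_n+a\mu)e^{-by}.
\]
Also $\widehat v(0)=\alpha$ and $\pt_y\widehat v(0)=-b\alpha-\zeta\mu$. Thus the
momentum equation always holds, and the conditions $\gamma\T(v,q)e_n=h$, $\dv v=0$
are equivalent to
\begin{equation}\label{L}
L\begin{pmatrix}\alpha'\\ \alpha_n\\ \mu\end{pmatrix}
=\begin{pmatrix}\widehat h'\\ \widehat h_n\\ 0\end{pmatrix},\qquad
L=\begin{pmatrix}
-bI_{n-1}&i\xi'&-i\xi'\\ 0&-2b&a-b\\ i\xi'^\tp&-b&a
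\end{pmatrix}.
\end{equation}

\begin{lem}\label{det}
For $\re\lambda\ge0$ and $(\lambda,\xi')\ne0$ we have $|\det L|\ge c|b|^{n+1}$.
\end{lem}

\begin{prf}{Lemma \ref{det}}
Elimination of $\alpha'$ gives
\[
\det L=(-b)^{n-2}(b^3+ab^2+3a^2b-a^3)
=(-b)^{n-2}(a+b)\Big(\lambda+\frac{4a^2b}{a+b}\Big).
\]
If $a>0$, the last factor has positive real part, because
$\re\big(b(a+\bar b)\big)>0$. If $a=0$, it equals $\lambda\ne0$. The bound follows
from homogeneity and the compactness of $\{|b|=1\}$.
\end{prf}

\subsection{Besov spaces on the half-space}
We quote three standard facts. For (B1) and (B2) see \cite[Chapter 2]{BCD}, and
also \cite{AP} for the products. For (B3) see \cite[Proposition 3]{DM09} or
\cite{Ga}.

\begin{itemize}
\item[(B1)] $\dB^{d/p}_{p,1}(\R^d)\subset C_0$, and the product is bounded from
$\dB^{d/p}_{p,1}\times\dB^r_{p,1}$ to $\dB^r_{p,1}$ if
$-d\min(1/p,1-1/p)<r\le d/p$.
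\item[(B2)] A multiplier that is smooth off the origin and homogeneous of degree
$m$ multiplies $\|\Delta_jf\|_p$ by at most $C2^{jm}$. Moreover
$\|e^{t\Delta}\Delta_jf\|_p\le Ce^{-c4^jt}\|\Delta_jf\|_p$.
\item[(B3)] As $-1+1/p<s<1/p$, extension by zero is bounded from $X_0$ to
$\dB^s_{p,1}(\R^n)$.
\end{itemize}

By (B1), $X_1\subset C_0(\overline{\R^n_+})$ is an algebra, and
\begin{equation}\label{prod}
X_1\cdot X_0\subset X_0\quad(p<2n),\qquad
\dB^\sigma_{p,1}\cdot\dB^s_{p,1}\subset\dB^s_{p,1}\ \text{ on }\R^{n-1}
\quad(p<2n-1).
\end{equation}
Since $0<n/p<2$, we have $W^{2,p}(\R^n_+)\subset X_1$. The dilation
$f\mapsto f(2\,\cdot)$ preserves the norm of $X_1$ and halves that of $X_0$. In
particular $X_0$ contains no nonzero constant.

If $f$ has spectrum in $\{|\xi|\le2^{j+1}\}$, Bernstein's inequality in $x_n$ and
summation over $k\le j+1$ give
\begin{equation}\label{bern}
\|\gamma f\|_p\le C2^{j/p}\|f\|_p,\qquad
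\sum_k2^{kr}\|\Delta_k'\gamma f\|_p\le C_r2^{j(r+1/p)}\|f\|_p\quad(r>0).
\end{equation}
The choice $r=\sigma$ shows that $\gamma:X_1\to\dB^\sigma_{p,1}(\R^{n-1})$ is
bounded.

Let $f^o$ and $f^e$ be the odd and even extensions in $x_n$. For a vector field put
$F^*=((F')^o,F_n^e)$. Let $\mathcal Ef$ be the extension equal to
$3f(x',-x_n)-2f(x',-2x_n)$ for $x_n<0$. By (B3), all these operators are bounded
from $X_0$ to $\dB^s_{p,1}(\R^n)$.

\begin{lem}[Reflections]\label{refl}
\
\begin{enumerate}
\item If $F\in X_0$ and $g=\dv F\in X_1$, then $\dv F^*=g^o$, and
$\pt_kg^o=(\pt_kg)^o$ for $k<n$.
\item If $f,D^2f\in X_0$, then
$\|D^2\mathcal Ef\|_{\dB^s_{p,1}}\le C\|D^2f\|_{X_0}$.
\item If $\nabla Q\in X_0$, then $Q$ differs by a constant from some $Q_1$ with
$\|Q_1\|_{X_1}\le C\|\nabla Q\|_{X_0}$.
\end{enumerate}
\end{lem}

\begin{prf}{Lemma \ref{refl}}
Take $\varphi\in C_c^\infty(\R^n_+)$ of integral one. The mollifications
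$\int\varphi(z)f(x+\varepsilon z)\,dz$ are smooth up to the boundary, commute with
derivatives, and converge to $f$ in $X_0$ or $X_1$. So the identities below need
only be checked for functions smooth up to the boundary.

(1) The normal component $F_n^e$ has no jump, so no surface term arises.

(2) The function $\mathcal Ef$ is $C^1$, so its second derivatives are
combinations of reflections of those of $f$. Now use (B3).

(3) The field $G=((\nabla'Q)^e,(\pt_nQ)^o)\in\dB^s_{p,1}$ is curl free, being
$\nabla Q^e$ in the smooth case. Take $Q_1=\Delta^{-1}\dv G$.
\end{prf}

For $u\in\E$ put $u_j=\Delta_j\mathcal Eu$. By Lemma \ref{refl}(2),
\begin{equation}\label{dj}
\sum_jd_j\le C\|u\|_\E,\qquad
d_j=2^{js}\big(\|\pt_tu_j\|_{L^1L^p}+4^j\|u_j\|_{L^1L^p}\big).
\end{equation}
Hence $\|\nabla u\|_{L^1X_1}\le C\|u\|_\E$. Splitting $\sum_ju_j$ at $j=0$ also
shows that $u\in L^\infty L^\infty+L^1L^\infty$.

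\section{Two dyadic estimates}

\subsection{Traces of products}
Let $\cA$ be the set of functions $m(t)=m(0)+\int_0^t\pt_tm\,dr$, where $m(0)$ is
a constant and $\pt_tm\in L^1(\R_+;X_1)$. Give it the norm
$|m(0)|+\|\pt_tm\|_{L^1X_1}$. By the Leibniz rule, $\cA$ is a unital Banach algebra
under an equivalent norm.

\begin{prop}\label{trace}
For $m\in\cA$ and $u\in\E$,
\begin{equation}\label{tr1}
\|\gamma(m\nabla u)\|_Z\le C\|m\|_\cA\|u\|_\E.
\end{equation}
If $p<2n-1$, the tangential derivatives also satisfy
\begin{equation}\label{tr2}
[\gamma(m\nabla'u)]_{\frac12-\frac1{2p},\,\dB^s_{p,1}(\R^{n-1})}
\le C\|m\|_\cA\|u\|_\E.
\end{equation}
\end{prop}

\begin{prf}{Proposition \ref{trace}}
Let $\|m\|_\cA=1$. The bound in $L^1\dB^\sigma_{p,1}$ holds because
$m\nabla u\in L^1X_1$.

For the time regularity, note that any $H\in W^{1,1}(\R_+;Y)$ satisfies
$\|H\|_{L^\infty Y}\le\|\pt_tH\|_{L^1(\R_+;Y)}$. So its extension by zero has total
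variation at most $2\|\pt_tH\|_{L^1(\R_+;Y)}$. The kernel of $\Delta_k^t$ has mean
zero, whence
\[
\|\Delta_k^tH\|_{L^1(\R;Y)}
\le C\min\big(\|H\|_{L^1Y},\,2^{-k}\|\pt_tH\|_{L^1(\R_+;Y)}\big).
\]
Use the first bound for $k\le2j$ and the second for $k>2j$. This gives
\begin{equation}\label{interp}
[H]_{\theta,Y}\le C_\theta4^{j\theta}|H|_j,\qquad
|H|_j:=\|H\|_{L^1Y}+4^{-j}\|\pt_tH\|_{L^1(\R_+;Y)}.
\end{equation}

We treat both estimates at once, with
\[
(\pt,Y,2\theta)=(\nabla,\ L^p,\ \sigma)\qquad\text{or}\qquad
(\pt,Y,2\theta)=(\nabla',\ \dB^s_{p,1},\ 1-1/p).
\]
In both cases \eqref{bern} gives
$\|\gamma\pt f\|_Y\le C2^{j(s+2-2\theta)}\|f\|_p$ when $f$ has spectrum in
$\{|\xi|\le2^{j+1}\}$. In the second case we take $r=s+1>0$ there. Therefore
$G_j=\gamma\pt u_j$ satisfies $|G_j|_j\le C4^{-j\theta}d_j$.

In both cases traces of elements of $X_1$ are multipliers of $Y$, by
$X_1\subset L^\infty$ or by \eqref{prod}. So $H_j=(\gamma m)G_j$ satisfies, on
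$\R_+$,
\[
\|\pt_tH_j\|_{L^1Y}
\le C\|\pt_tG_j\|_{L^1Y}+C\|\pt_tm\|_{L^1X_1}\|G_j\|_{L^\infty Y}
\le C\|\pt_tG_j\|_{L^1Y}.
\]
Thus $|H_j|_j\le C4^{-j\theta}d_j$, and $[H_j]_{\theta,Y}\le Cd_j$ by
\eqref{interp}. The series $\gamma(m\pt u)=\sum_jH_j$ converges in $L^1Y$ for
$j\ge0$ and in $L^\infty Y$ for $j<0$. Summation with \eqref{dj} ends the proof.
\end{prf}

\subsection{The Stokes problem on one block}
Let $O=\{(\tau,\xi')\ne0\}$, and let $\cW$ be the algebra of Fourier transforms of
functions in $L^1(\R\times\R^{n-1})$. We use Wiener's lemma in its local form
\cite[Chapter 1]{RS}:
\begin{quote}
\emph{If $F\in\cW$ has no zero on a compact set, then $1/F$ agrees on that set
with an element of $\cW$.}
\end{quote}
Let $\cW_{\rm loc}$ be the algebra of functions $F$ on $O$ such that $\chi F\in\cW$
for all $\chi\in C_c^\infty(O)$. It contains $C^\infty(O)$, and so it contains
$\xi'$ and $b$. It also contains $a$, because the kernel of $a\Delta_k'$ has
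$L^1(\R^{n-1})$ norm $C2^k$, which is summable as $k\to-\infty$. Lemma \ref{det},
Wiener's lemma and Cramer's rule now show that
\begin{equation}\label{wiener}
\text{the entries of }L^{-1}\text{ belong to }\cW_{\rm loc}.
\end{equation}

Let $K\subset O$ be the support of
$\omega(\tau)\omega(\xi')-\omega(4\tau)\omega(2\xi')$, and fix
$\chi\in C_c^\infty(O)$ equal to $1$ near $K$. A symbol $F\in\cW_{\rm loc}$ acts on
the functions in $L^1(\R;L^p(\R^{n-1}))$ with spectrum in $K$, by convolution with
the integrable kernel of $\chi F$. This action is bounded, independent of $\chi$,
and multiplicative in $F$. By the exponential series, $\chi e^{-ay}$ and
$\chi e^{-by}$ are smooth functions of $y$ with values in $\cW$. Hence the
calculation of Section 2.2 is valid for such functions.

\begin{prop}\label{block}
Let $h\in L^1(\R;L^p(\R^{n-1}))$ have spectrum in $K$. Then \eqref{ansatz} and
\eqref{L} define a solution of
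\begin{equation}\label{STR}
\pt_tv-\Delta v+\nabla q=0,\quad \dv v=0\quad\text{in }\R\times\R^n_+,\qquad
\gamma\T(v,q)e_n=h,
\end{equation}
which satisfies $v(t)=\int_{-\infty}^t\pt_tv\,dr$ and
\begin{equation}\label{blockest}
\|\pt_tv\|_{L^1X_0}+\|\nabla v\|_{L^1X_1}+\|q\|_{L^1X_1}\le C\|h\|_{L^1L^p}.
\end{equation}
\end{prop}

\begin{prf}{Proposition \ref{block}}
Regard $(\alpha,\mu)=L^{-1}(h,0)$ as functions of $(t,x')$. By \eqref{wiener}, the
norms of $\alpha$, $\mu$ and $(a+b)\mu$ in $L^1L^p$ are at most $C\|h\|_{L^1L^p}$.

Let $\cH$ be the harmonic extension, whose symbol is $e^{-ay}$. The kernel of
$\cH\Delta_0'$ decreases rapidly on $\overline{\R^n_+}$ with all its derivatives.
So $\cH\Delta_0'$ maps $L^p(\R^{n-1})$ into $W^{4,p}(\R^n_+)\subset X_1$. By
scaling,
\[
\|\cH\Delta_k'G\|_{X_1}\le C2^{k\sigma}\|G\|_p,\qquad
\|\nabla^l\cH\Delta_k'G\|_p\le C2^{k(l-1/p)}\|G\|_p\quad(1\le l\le4).
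\]
All the exponents are positive, so we may sum over $k\le1$. For $G$ with spectrum
in $\{|\xi'|\le2\}$ we get
\[
\|\cH G\|_{X_1}+\|\nabla\cH G\|_{W^{3,p}}\le C\|G\|_p.
\]
Applied at each time, this bounds $q=\cH(a+b)\mu$ in $L^1X_1$ and
$\Psi=\nabla\cH\mu$ in $L^1W^{3,p}$.

Let $k_y(t,x')$ be the kernel of $\chi e^{-by}$. On the support of $\chi$ the
symbol $b$ is smooth and $\re b\ge c>0$. So $k$ decreases rapidly in $(t,x',y)$,
$y\ge0$, with all its derivatives. With convolutions in $(t,x')$, formula
\eqref{ansatz} reads
\[
v(y)=k_y*\alpha-\int_0^yk_{y-z}*\Psi(z)\,dz.
\]
Derivatives fall on $k$, except that $\pt_y$ also produces the term $k_0*\Psi(y)$.
Young's inequality therefore gives
\[
\|v\|_{L^1W^{3,p}}+\|\pt_tv\|_{L^1L^p}\le C\|h\|_{L^1L^p}.
\]
In particular $v(t)=\int_{-\infty}^t\pt_tv\,dr$. Finally $W^{2,p}\subset X_1$
bounds $\nabla v$ in $L^1X_1$, and the equation $\pt_tv=\Delta v-\nabla q$ bounds
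$\pt_tv$ in $L^1X_0$.
\end{prf}

\section{Proof of the linear theorems}

\begin{prf}{Theorem \ref{MRb}}
Put
\[
h_j=(S^t_{2j}S'_j-S^t_{2j-2}S'_{j-1})h
=S^t_{2j}\Delta'_jh+S'_{j-1}(\Delta^t_{2j}+\Delta^t_{2j-1})h.
\]
The first expression telescopes, so $h=\sum_jh_j$ in $L^1(\R;C_0)$. The second
gives
\[
\sum_j2^{j\sigma}\|h_j\|_{L^1L^p}\le C\|h\|_Z.
\]
The function $4^{-j}h_j(4^{-j}t,2^{-j}x')$ has spectrum in $K$, and its norm in
$L^1L^p$ is $2^{j\sigma}\|h_j\|_{L^1L^p}$. Apply Proposition \ref{block} to it and
scale back by $(v,q)\mapsto(2^jv,4^jq)(4^jt,2^jx)$. This leaves the left side of
\eqref{blockest} unchanged. The sum over $j$ is a solution of \eqref{STR} with
$v\in C_b(\R;X_0)$, for which that left side is at most $C\|h\|_Z$.

It remains to prove that $v=0$ for $t<T$ if $h=0$ for $t<T$. The case $T=0$ then
gives $v(0)=0$. Let $V(\lambda,\xi',y)$ be the symbol that takes $h$ to
$\nabla v(\cdot,y)$ in \eqref{ansatz} and \eqref{L}. By homogeneity it is the same
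for all blocks. Fix $y$, $k\in\mathbb Z$ and $\varphi\in C_c^\infty(0,\infty)$.
Multiply $V$ by the symbol of $\Delta_k'$ and by
$\int e^{-\lambda t}\varphi(t)\,dt$. By Lemma \ref{det}, the product is
holomorphic in $\re\lambda>0$, and it is smooth and rapidly decreasing on
$\re\lambda\ge0$. Its kernel $\kappa$ is therefore a Schwartz function, which
vanishes for $t<0$ by Cauchy's theorem. Summing over the blocks gives
\[
\varphi*_t\Delta_k'\nabla v(\cdot,y)=\kappa*h=0\qquad\text{for }t<T.
\]
Since $\varphi,k,y$ are arbitrary and $\nabla v\in L^1C_0$, we get $\nabla v=0$ for
$t<T$. As $X_0$ contains no nonzero constant, $v=0$ there.
\end{prf}

\begin{prf}{Theorem \ref{MR}}
\emph{Existence.} Let $g=\dv R$, and let $\Q=\nabla\Delta^{-1}\dv$ on $\R^n$. Put
\[
U=e^{t\Delta}u_0^*+\int_0^te^{(t-r)\Delta}(1-\Q)f^*\,dr,\qquad
W=\Q R^*,\qquad \Pi=\Delta^{-1}\dv(f^*-\pt_tR^*).
\]
Integration of the heat bound in (B2) shows that $U\in\E$ after restriction. Also
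$\pt_tW\in L^1X_0$ and $\Pi\in L^1X_1$. By Lemma \ref{refl}(1), $\dv U=0$ and
$\dv W=g^o$, and
\[
\pt_k\pt_iW_l=\pt_i\pt_l\Delta^{-1}(\pt_kg)^o\in L^1\dB^s_{p,1}\qquad(k<n).
\]
The left side is symmetric in $k,i,l$. The only second derivative not yet covered
is $\pt_n^2W_n$, which equals $\pt_ng-\sum_{k<n}\pt_k\pt_nW_k$ in $\R^n_+$. Hence
$W\in\E$. All these norms are bounded by those of the data.

In $\R^n_+$ we have $\Delta W=\nabla g$. So $u_1=U+W$ and $P_1=g+\Pi$ satisfy all
of \eqref{ST} except the boundary condition. The function $\Pi$ is odd and
continuous in $x_n$, so $\gamma P_1=\gamma\dv u_1$. Thus
$h_1=\gamma\T(u_1,P_1)e_n$ is a linear combination of entries of
$\gamma\nabla u_1$, and $\|h_1\|_Z\le C\|u_1\|_\E$ by \eqref{tr1}. Adding the
solution of Theorem \ref{MRb} with datum $h-h_1$ gives the required solution. Each
step is causal.

\emph{Uniqueness.} Let $(v,q)\in\E\times L^1X_1$ have zero data. Its extension by
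zero solves \eqref{STR} with $h=0$. Apply to it a multiplier
$\vartheta(\tau,\xi')\in C_c^\infty(\{\xi'\ne0\})$, and keep the notation. Then
$v$, $\nabla v$ and $q$ are bounded continuous functions of $y\ge0$ with values in
the Banach space of bounded functions of $(t,x')$ with spectrum in
$\operatorname{supp}\vartheta$.

On this space, symbols that are smooth near $\operatorname{supp}\vartheta$ act as
commuting bounded operators. For $\beta\in\{a,b\}$, the norm of $e^{-\beta y}$
decays exponentially. Every solution of $w''=\beta^2w$ has the form
$e^{-\beta y}w_-+e^{\beta y}w_+$. If it is bounded, then
$w_+=\lim_{y\to\infty}e^{-\beta y}w(y)=0$, and so $w=e^{-\beta y}w(0)$.

Set $\alpha=v|_{y=0}$ and $\mu=(a+b)^{-1}q|_{y=0}$. Since $q$ is harmonic, the case
$\beta=a$ applies to $q$. The case $\beta=b$ then applies to $v+M\zeta\mu$. So
$(v,q)$ has the form \eqref{ansatz}. Now \eqref{L} gives $L(\alpha,\mu)=0$, whence
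$\alpha=0$ and $\mu=0$.

Since $\vartheta$ is arbitrary, the original $\nabla v$ and $q$ are annihilated by
every $\Delta_k'$. They lie in $L^1C_0$, so they vanish, and so does $v$.
\end{prf}

\section{Estimates of the nonlinear terms}

For $u\in\E$ define $\cN(u)=(f(u),R(u),h(u))$ by
\begin{align*}
f(u)&=(J^\tp-I)(\Delta u-\pt_tu)+J^\tp\dv\big((AA^\tp-I)\nabla u\big),\\
R(u)&=(I-A)u,\\
h(u)&=\gamma\big\{\nabla u+(\nabla u)^\tp
 -J^\tp\big(A^\tp\nabla u+(\nabla u)^\tp A\big)A^\tp\big\}e_n.
\end{align*}

\begin{prop}\label{nonlin}
The map $\cN$ takes $\E$ into $\F$, and $\cN(u)|_{(0,T)}$ depends only on
$u|_{(0,T)}$. We have $\cN(0)=0$ and
\begin{equation}\label{lip}
\|\cN(u)-\cN(w)\|_\F\le C(\|u\|_\E+\|w\|_\E)\|u-w\|_\E
\qquad\text{if }\|u\|_\E,\|w\|_\E\le1.
\end{equation}
A pair $(u,P)\in\E\times L^1X_1$ solves \eqref{NS} if and only if it solves
\eqref{ST} with $(f,R,h)=\cN(u)$.
\end{prop}

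\begin{prf}{Proposition \ref{nonlin}}
The matrix $J(t)$ is the Jacobian matrix of a $C^1$ map, so Piola's identity
$\sum_i\pt_iA_{ij}=0$ holds in $\mathcal D'$. As $u(t)\in C^1$ for almost every
$t$, we obtain
\begin{equation}\label{piola}
\dv R(u)=\tr\big((I-A)^\tp\nabla u\big).
\end{equation}
For $m\in\cA$ and $u\in\E$, (B1), \eqref{prod} and \eqref{tr1} give
\[
\|m\nabla u\|_{L^1X_1}+\|\pt_t(mu)\|_{L^1X_0}+\|\gamma(m\nabla u)\|_Z
\le C\|m\|_\cA\|u\|_\E.
\]
In the term $(\pt_tm)u$ we used $\|u\|_{L^\infty X_0}\le\|u\|_\E$. Likewise
$\|mF\|_{L^1X_0}\le C\|m\|_\cA\|F\|_{L^1X_0}$.

These bilinear bounds cover every term of $f(u)$, $\pt_tR(u)$, $\dv R(u)$ and
$h(u)$. The coefficients are polynomials in the entries of $J-I$, and each term has
a coefficient that vanishes at $J=I$. The map $u\mapsto J-I$ is linear and bounded
from $\E$ to $\cA$. So each of the four expressions is a finite sum of bounded
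multilinear maps of degree at least two, evaluated at $(u,\dots,u)$. This proves
that $\cN(u)\in\F$, and it proves \eqref{lip}. The dependence on $u|_{(0,T)}$ is
clear.

By \eqref{piola}, $\dv u=\dv R(u)$ is the same as $\tr(A^\tp\nabla u)=0$. When
this holds, $\det J=1$ and $J^\tp=(A^\tp)^{-1}$. Multiplication by $J^\tp$ then
turns the momentum equation and the boundary condition of \eqref{NS} into those of
\eqref{ST}. Multiplication by $A^\tp$ reverses the step.
\end{prf}

\section{Proof of the main theorem}

\begin{prf}{Theorem \ref{main}}
\emph{Existence.} For $u\in\E$ let $\Phi(u)$ be the velocity given by Theorem
\ref{MR} for the data $u_0$ and $\cN(u)$. There is $C_1\ge1$ such that, on the unit
ball of $\E$,
\[
\|\Phi(0)\|_\E\le C_1\|u_0\|_{X_0},\qquad
\|\Phi(u)-\Phi(w)\|_\E\le C_1(\|u\|_\E+\|w\|_\E)\|u-w\|_\E.
\]
Let $\delta=1/(64C_1)$ and $\varepsilon_0\le\delta/(4C_1)$. Then $\Phi$ is a
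contraction of the closed ball of radius $\delta$. Its fixed point $u$ satisfies
$\|u\|_\E\le2C_1\|u_0\|_{X_0}$, and the associated pressure satisfies
$\|P\|_{L^1X_1}\le C\|u_0\|_{X_0}$. By Proposition \ref{nonlin}, $(u,P)$ solves
\eqref{NS}. These two bounds give \eqref{est1}.

\emph{The boundary pressure.} Let $\nu=A^\tp e_n$. Take the scalar product of the
boundary condition with $\nu$ and subtract $2|\nu|^2\tr(A^\tp\nabla u)=0$. On
$x_n=0$ we find
\[
|\nu|^2P=2\sum_{k,l}\big((A\nu)_k\nu_l-|\nu|^2A_{kl}\big)\pt_ku_l.
\]
The terms with $k=n$ vanish, because $A_{nl}=\nu_l$ and $(A\nu)_n=|\nu|^2$.
Moreover $\||\nu|^2-1\|_\cA\le C\varepsilon_0$. For small $\varepsilon_0$, a Neumann
series therefore inverts $|\nu|^2$ in $\cA$. Hence
\[
\gamma P=\sum_{k<n}\sum_l\gamma(m_{kl}\pt_ku_l),\qquad \|m_{kl}\|_\cA\le C,
\]
and \eqref{est2} follows from \eqref{tr2}.

\emph{Uniqueness.} Let $(w,Q)$ be any solution in the class \eqref{class}. By Lemma
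\ref{refl}(3), $Q=Q_1+c(t)$ with $Q_1\in L^1X_1$. Let $|x'|\to\infty$ in the
boundary condition. Since $\nabla w$, $A-I$ and $Q_1$ tend to zero, we get
$c(t)=0$. Proposition \ref{nonlin} and Theorem \ref{MR} now give $w=\Phi(w)$.

The function
\[
N(T)=\|u_0\|_{X_0}+\int_0^T\big(\|\pt_tw\|_{X_0}+\|D^2w\|_{X_0}\big)\,dt
\]
is continuous, and $N(0)<\delta$. Suppose that $N(T)=\delta$ for some $T$. Choose
$T'>T$ with $N(T')\le2\delta$. Choose a smooth nonincreasing $\eta(t)$ that equals
$1$ on $[0,T]$ and $0$ on $[T',\infty)$. Since $\int|\eta'|\,dt=1$, we have
$\|\eta w\|_\E\le2N(T')\le4\delta$. By causality, $w=\Phi(w)=\Phi(\eta w)$ on
$[0,T]$. Consequently
\[
\delta=N(T)\le\|\Phi(\eta w)\|_\E\le C_1\varepsilon_0+16C_1\delta^2\le\delta/2,
\]
which is absurd. Thus $\|w\|_\E\le\delta$, and $w$ is the fixed point $u$. Theorem
\ref{MR} then gives $Q=P$.
\end{prf}

\section{Appendix: the choice of boundary space}

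Estimate \eqref{tr2} fails for the normal derivative when $p>n$. To see this, let
$u=\eta(t)G(x')k(x_n)$ with $0\ne\eta\in C_c^\infty(0,\infty)$. Take $k\in\mathcal S$
with $k'(0)=1$ and spectrum in $\{1\le|\xi_n|\le2\}$. Take $G\in\mathcal S$ with
$\|G\|_p=1$ and spectrum in $\{2^{-l}\le|\xi'|\le2^{1-l}\}$. Then $\|u\|_\E$ stays
bounded as $l\to\infty$. But $\gamma\pt_nu=\eta G$, and
$\|G\|_{\dB^s_{p,1}}\ge c2^{-ls}\to\infty$ because $s<0$.

So the trace estimate stated as Theorem 7.1 in the arXiv version of \cite{OS} cannot
hold for the normal derivative when $s<0$. For this reason $Z$ is built on $L^p$,
and the norm in \eqref{est2} is applied to tangential derivatives only. As shown
above, the main theorem of \cite{OS} is true as stated.

\end{document}
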